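\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\PG{\mathrm{PG}}
\newcommand\mO{\mathrm{O}}
\newcommand\fq{\mathbb{F}_q}
\newcommand\K{\mathbb{K}}
\DeclareMathOperator{\lm}{lm}

\title{A short proof of the classification of low-degree ovoids of $Q^+(5,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ovoid of the Klein quadric $Q^+(5,q)$ is described by two polynomials $f_1(x,y)$ and $f_2(x,y)$. Let $d$ be the larger of their degrees. Bartoli, Durante and Grimaldi classified the ovoids with $f_1(x,y)=y+g(x)$ and $q>6.3(d+1)^{13/3}$ by studying the components of a hypersurface of $\PG(4,q)$. In this paper we give a short proof of their theorem, in which the only non-elementary tool is the Hasse--Weil bound for plane curves. The proof works as soon as $q\ge d^4$, and it narrows the list of possible cases.
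\end{abstract}

\section{Introduction}\label{Sec:Intro}

Let $q$ be a power of a prime $p$, and let $\K$ be an algebraic closure of the finite field $\fq$. We take the Klein quadric of $\PG(5,q)$ in the form
\[ Q^+(5,q):\ X_0X_5+X_1X_4+X_2X_3=0. \]

\begin{definition}
An {\em ovoid} of $Q^+(5,q)$ is a set of $q^2+1$ points of the quadric, no two of which are joined by a line of the quadric.
\end{definition}

The Klein correspondence turns these ovoids into the line spreads of $\PG(3,q)$. Two sources of examples are the ovoids of the parabolic quadric $Q(4,q)$ and the flocks of a quadratic cone (see \cite{GevJoh,Tha}). In suitable coordinates every ovoid is a set
\[
\mO_5(f_1,f_2)=\{(1,x,y,f_1,f_2,-xf_2-yf_1): x,y\in\fq\}\cup\{(0,0,0,0,0,1)\},
\]
where $f_1=f_1(x,y)$ and $f_2=f_2(x,y)$ are polynomials over $\fq$ without constant term.

Ovoids given by polynomials of small degree with respect to $q$ were studied by Bartoli and Durante \cite{BD} for $Q(4,q)$, by Bartoli, Durante and Grimaldi \cite{BDG} for $Q^+(5,q)$, and by these authors with Timpanella \cite{BDGT} for $Q^+(7,q)$. As in \cite{BDG}, we consider
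\begin{equation}\label{Eq:f}
f_1=Y+g(X),\quad g=\sum_{i\ge1}a_iX^i,\qquad f_2=\sum_{i,j}b_{i,j}X^iY^j,\quad b_{0,0}=b_{0,1}=0.
\end{equation}
The condition $b_{0,1}=0$ is the standing convention of \cite[Remark 3.1]{BDG}. It is achieved by the collineation that replaces $(f_1,f_2)$ with $(f_1+b_{0,1}X,\,f_2-b_{0,1}Y)$. Table~\ref{Table1}, extracted from \cite[Table 1]{BDG}, shows known examples. There $n$ is a non-square of $\fq$, and the last column refers to the Main Theorem below.

\begin{table}[ht]
\centering\small
\caption{Known low-degree ovoids of $Q^+(5,q)$.}\label{Table1}
\vspace{2mm}
\begin{tabular}{||c c c c c||}
\hline
Name & $f_1$ & $f_2$ & Restrictions & Case\\
\hline\hline
Fisher--Thas--Walker & $y-x^2$ & $x^3/3$ & $q\equiv 2 \bmod 3$ & 1, 4\\
Kantor--Payne & $y-5x^3$ & $5x^5$ & $q\equiv\pm2 \bmod 5$ & 1, 4\\
Ganley & $y-x^3$ & $-nx^9-n^{-1}x$ & $p=3$ & 2\\
Law--Penttila & $y-x^4-nx^2$ & $-n^{-1}x^9+x^7+n^2x^3-n^3x$ & $p=3$ & 3\\
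Kantor & $y$ & $-nx^{p^j}$ & $p$ odd & 5\\
Kantor & $y-x^2$ & $-nx^5+x^3/3-n^{-1}x$ & $p=5$ & 6\\
\hline
\end{tabular}
\end{table}

On the points with parameters $(x_1,y_1)$ and $(x_2,y_2)$, the bilinear form of the quadric takes the value $-F(x_1,y_1,x_2,y_2)$, where
\[
F=(y_1-y_2)^2+(y_1-y_2)\big(g(x_1)-g(x_2)\big)+(x_1-x_2)\big(f_2(x_1,y_1)-f_2(x_2,y_2)\big).
\]
Hence $\mO_5(f_1,f_2)$ is an ovoid exactly when
\begin{equation}\label{Eq:ovoid}
F(x_1,y_1,x_2,y_2)\ne0\quad\text{for all distinct }(x_1,y_1),(x_2,y_2)\in\fq^2 .
\end{equation}
Our aim is a short proof of the Main Theorem of \cite{BDG}, which we obtain in the following sharper form.

\begin{theorem*}
Let $f_1,f_2$ be as in \eqref{Eq:f}, of degrees $d_1,d_2$. Put $d=\max\{d_1,d_2\}$ and assume $q\ge d^4$. Let $h$ be the largest $i$ with $0<i<d_2$ and $b_{i,0}\ne0$, with $h=\infty$ if there is none. Suppose that $\mO_5(f_1,f_2)$ is an ovoid and that $(d_1,d_2)\neq(1,1)$. Then $b_{i,j}=0$ whenever $j\ne0$, and we are in one of the following cases:
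\begin{enumerate}
\item $p=2$, $d_1>1$ and $d_2=2d_1-1$;
\item $p=3$, $d_2=3^j$ with $j\ge2$, $d_1=3^{j-1}$ and $h+1<2d_1$;
\item $p=3$, $d_2=3^j$ with $j\ge2$, $d_1=3^{j-1}+1$ and $h+1=2d_1$;
\item $p\ge3$ and $(d_1,d_2)\in\{(2,3),(3,5)\}$;
\item $p\ge3$, $d_1=1$ and $f_2=bX^{p^j}+\frac14a_1^2X$, with $j\ge1$ and $-b$ a non-square of $\fq$;
\item $(p,d_1,d_2,h)=(5,2,5,3)$.
\end{enumerate}
\end{theorem*}

\begin{remark}
The cases are numbered as in \cite{BDG}, where the stronger hypothesis $q>6.3(d+1)^{13/3}$ is made. Each of Cases 1--4 and 6 implies the case with the same number there. Indeed, \cite{BDG} asserts only that $d_2$ is odd and $1<d_1<d_2\le 2d_1-1$ in Case 1. In Cases 2 and 3 it has, in place of the value of $d_1$, the inequality $2d_1<d_2$ together with $3\mid d_1$ and $3\mid d_1-1$ respectively. It allows $d_2=2d_1-1\le11$ in Case 4, and also $(7,2,7,3)$ and $(7,3,7,5)$ in Case 6.
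\end{remark}

\begin{remark}
If $a_1=0$ in Case 5, then $h=\infty$ and the ovoid lies in the quadric $Q(4,q)$ cut out by $X_2=X_3$. This is Case 5 of \cite{BDG}. For arbitrary $a_1=2c$, the collineation
\[
(X_0,\dots,X_5)\mapsto(X_0,\,X_1,\,X_2+cX_1,\,X_3-cX_1,\,X_4+cX_2-cX_3+c^2X_1,\,X_5)
\]
preserves $Q^+(5,q)$ and maps the ovoid to $\mO_5(Y,bX^{p^j})$. Case 5 of \cite{BDG} has to be read up to this collineation. In fact, the polynomials of our Case 5 give
\[
F=\big(y_1-y_2+c(x_1-x_2)\big)^2+b(x_1-x_2)^{p^j+1},
\]
so they define an ovoid for every $c$, and for $c\ne0$ and $p>3$ they are not literally in the list of \cite{BDG}.
\end{remark}

The proof in \cite{BDG} applies an effective Lang--Weil estimate \cite{CafureMatera} to the hypersurface $F=0$. It finds rational components through hyperplane sections, tangent cones and Artin--Schreier equations, and in odd characteristic it analyses a discriminant by a long case distinction involving higher derivatives and resultants. From that proof we keep the plan of forcing a factorization by counting points, the section $y_1=y_2$, and the idea of examining the two highest homogeneous parts of the discriminant.

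Two things make the argument short. First, plane sections of $F=0$ suffice, and their leading terms give the general restrictions in all characteristics at once (Sections \ref{Sec:Curves} and \ref{Sec:General}). This already settles $p=2$ (Section \ref{Sec:even}). Second, the polynomial responsible for most of the case distinction splits into two factors after the substitution $X=W^2$. One derivative then controls its multiple roots in every odd characteristic (Lemma \ref{Lemma:L}). No result of \cite{BD} or \cite{BDG} is used.

\section{Link between ovoids of \texorpdfstring{$Q^+(5,q)$}{Q+(5,q)} and plane curves}\label{Sec:Curves}

We need the Hasse--Weil bound for curves that may be singular.

\begin{theorem}[\cite{AubryPerret,LeepYeomans}]\label{Th:Weil}
An absolutely irreducible projective plane curve of degree $\delta$ defined over $\fq$ has at least $q+1-(\delta-1)(\delta-2)\sqrt q$ points over $\fq$.
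\end{theorem}

Order the monomials of $\K[X,Y]$ by their degree in $Y$, and in case of a tie by their degree in $X$. Write $\lm(P)$ for the largest monomial of $P\ne0$, and call $P$ \emph{monic} if this monomial has coefficient $1$. Note that $\lm$ is multiplicative. A bar denotes the map that raises all coefficients to the $q$-th power, so $\lm(\overline P)=\lm(P)$. The fact that conjugate factors have the same monomials is a standard device in absolute irreducibility tests; see for instance \cite{BCG}.

\begin{lemma}\label{Lemma:conj}
Let $d\ge2$ and $q\ge d^4$. Let $\Phi\in\fq[X,Y]$ have degree at most $d+1$ and at most one zero in $\fq^2$. If $P$ is a monic irreducible factor of $\Phi$ in $\K[X,Y]$, then $P\overline P$ divides $\Phi$. In particular, $\lm(P)^2$ divides $\lm(\Phi)$.
\end{lemma}

\begin{proof}
Since $\overline P$ is also a monic irreducible factor of $\Phi$, it suffices to show that $\overline P\ne P$. Otherwise $P$ defines an absolutely irreducible curve over $\fq$ of degree at most $d+1$, which has at most $d+1$ points at infinity. By Theorem \ref{Th:Weil} and $\sqrt q\ge d^2$, the number of zeros of $P$ in $\fq^2$ is at least
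\[ q-d(d-1)\sqrt q-d\ \ge\ d\sqrt q-d\ >\ 1, \]
a contradiction.
\end{proof}

\section{General results}\label{Sec:General}

From here until the proof of the Main Theorem, $\mO_5(f_1,f_2)$ is an ovoid with $f_1,f_2$ as in \eqref{Eq:f}, $d\ge2$ and $q\ge d^4$. Note that $f_2\ne0$, because $f_2(1,0)=F(1,0,0,0)\ne0$.

\begin{proposition}\label{Prop:noY}
The polynomial $f_2$ does not involve $Y$.
\end{proposition}

\begin{proof}
Suppose that $f_2$ has degree $J\ge1$ in $Y$, and let $c(X)$ be the coefficient of $Y^J$. As $\deg c<q$, there is $u\in\fq$ with $c(u)\ne0$.

If $J=1$, then $f_2(0,Y)=b_{0,0}+b_{0,1}Y=0$, so $u\ne0$. Now $F(u,Y,0,Y)=uf_2(u,Y)$ has degree $1$ in $Y$. Hence it has a root in $\fq$, against \eqref{Eq:ovoid}.

If $J\ge2$, consider
\[
\Phi=F(u,Y,X,0)=Y^2+\big(g(u)-g(X)\big)Y+(u-X)\big(f_2(u,Y)-f_2(X,0)\big).
\]
By \eqref{Eq:ovoid} its only zero in $\fq^2$ is $(u,0)$. The coefficient of $Y^J$ in $\Phi$ is $-c(u)X$ plus a constant, so $\lm(\Phi)=XY^J$. Thus $X\mid\lm(P)$ for some monic irreducible factor $P$ of $\Phi$. Lemma \ref{Lemma:conj} gives $X^2\mid XY^J$, which is false.
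\end{proof}

We may therefore write $f_2=f(X)=\sum_{i\ge1}b_iX^i$, where $b_i=b_{i,0}$. Put $b=b_{d_2}\ne0$.

\begin{proposition}\label{Prop:split}
For every $z\in\fq$ there is $r\in\K[X]$ such that
\begin{equation}\label{Eq:split}
r+\overline r=g(X)-g(z),\qquad r\,\overline r=(X-z)\big(f(X)-f(z)\big).
\end{equation}
Moreover, there is an integer $k\ge2$ such that
\[ d_2=2k-1,\qquad d_1\le k,\qquad a_k^2\ne4b. \]
\end{proposition}

\begin{proof}
By \eqref{Eq:ovoid}, the only zero in $\fq^2$ of
\[
\Phi=F(X,Y,z,0)=Y^2+\big(g(X)-g(z)\big)Y+(X-z)\big(f(X)-f(z)\big)
\]
is $(z,0)$. By Lemma \ref{Lemma:conj}, a monic irreducible factor $P$ of $\Phi$ satisfies $\lm(P)^2\mid Y^2$. So $P=Y+r$ with $r\in\K[X]$, and $\Phi=(Y+r)(Y+\overline r)$. This is \eqref{Eq:split}. With $k=\deg r=\deg\overline r$ we get $d_2+1=2k$ and $d_1\le k$, and $d\ge2$ forces $k\ge2$.

Write $r=\rho X^k+\tau X^{k-1}+\cdots$. By \eqref{Eq:split},
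\[ \rho+\overline\rho=a_k,\qquad \rho\,\overline\rho=b,\qquad \tau+\overline\tau=a_{k-1}. \]
Suppose that $a_k^2=4b$. Then $\rho=\overline\rho$ is the only root of $T^2-a_kT+b$, so it does not depend on $z$. Comparing the coefficients of $X^{2k-1}$ in the second equation of \eqref{Eq:split} gives $\rho\, a_{k-1}=b_{2k-2}-bz$. This cannot hold for both $z=0$ and $z=1$.
\end{proof}

\section{\texorpdfstring{$p=2$}{p=2}}\label{Sec:even}

\begin{proposition}\label{Prop:even}
If $p=2$, then Case 1 of the Main Theorem holds.
\end{proposition}

\begin{proof}
In Proposition \ref{Prop:split}, the condition $a_k^2\ne4b$ now says that $a_k\ne0$. Hence $d_1=k\ge2$ and $d_2=2d_1-1$.
\end{proof}

\section{\texorpdfstring{$p>2$}{p>2}}\label{Sec:odd}

Let $p$ be odd and let $k$ be as in Proposition \ref{Prop:split}. The \emph{leading form} of a non-zero polynomial is its homogeneous part of highest degree. For an integer $m\ge1$, let $m_p$ be the largest power of $p$ dividing $m$; every root of $X^m-1$ has multiplicity $m_p$. Put
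\[
G=g(X)-g(Z),\qquad \Delta(X,Z)=G^2-4(X-Z)\big(f(X)-f(Z)\big).
\]
We first show that $\Delta$ is a square, by the classical device of an approximate square root.

\begin{lemma}\label{Lemma:square}
There is $R\in\K[X,Z]$ of degree $k$ with $\Delta=R^2$.
\end{lemma}

\begin{proof}
We have $\Delta=\sum_{i=0}^{2k}\Delta_i(Z)X^{2k-i}$ with $\deg\Delta_i\le i$ and $\Delta_0=a_k^2-4b\ne0$. Define $R=\sum_{i=0}^kR_i(Z)X^{k-i}$ recursively by
\[
R_0^2=\Delta_0,\qquad 2R_0R_i=\Delta_i-\sum_{0<l<i}R_lR_{i-l}\quad(1\le i\le k).
\]
Then $\deg R_i\le i$, so $R$ has degree $k$. Also, $\Delta-R^2$ has degree less than $k$ in $X$.

Fix $z\in\fq$. By \eqref{Eq:split}, $\Delta(X,z)=s^2$ with $s=r-\overline r$. The product of $s-R(X,z)$ and $s+R(X,z)$ has degree less than $k$. Their difference has degree $k$, so one of them has degree at least $k$. Hence the product is zero. Thus $\Delta-R^2$ vanishes for $q$ values of $Z$. Since its degree is at most $2k=d+1<q$, it is zero.
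\end{proof}

Now put $e=d_1$, $A=a_e^2$ and $B=4b_{2e-1}$. The rest of the proof depends on the multiple roots of
\begin{align}
L(X)&=A(X^e-1)^2-B(X-1)(X^{2e-1}-1)\nonumber\\
&=(A-B)(X^e-1)^2+BX(X^{e-1}-1)^2.\label{Eq:L}
\end{align}
The second expression shows that $L(W^2)$ is a difference of two squares. We bound the multiple roots of its two factors with a Wronskian, as in Snyder's proof \cite{Snyder} of the Mason--Stothers theorem.

\begin{lemma}\label{Lemma:L}
Let $e\ge2$, so that $A\neq0$, and let $B\notin\{0,A\}$.
\begin{enumerate}
\item[(i)] If $L$ is a square in $\K[X]$, then $e\le3$.
\item[(ii)] $(X-1)^5$ does not divide $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\lambda\in\K$ with $\lambda^2=B/(B-A)$, and note that $\lambda^2\ne0,1$. By \eqref{Eq:L},
\[
L(W^2)=(A-B)\,T_+T_-,\qquad T_\pm=W^{2e}-1\pm\lambda W(W^{2e-2}-1).
\]
Taking the sum and the difference of $T_+$ and $T_-$, we see that $\gcd(T_+,T_-)=W^2-1$. From $T_+=W^{2e-1}(W+\lambda)-(\lambda W+1)$ we obtain
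\[
(\lambda W+1)T_+'-\lambda T_+=W^{2e-2}\Big[(2e-1)(W+\lambda)(\lambda W+1)+(1-\lambda^2)W\Big].
\]
The polynomial in square brackets has degree at most $2$, and it is non-zero because it does not vanish at $W=-\lambda$. As $T_+(0)\ne0$, it is divisible by $\gcd(T_+,T_+')$. The same argument applies with $-\lambda$ in place of $\lambda$, so
\begin{equation}\label{Eq:gcd}
\deg\gcd(T_\pm,T_\pm')\le2.
\end{equation}

(i) If $L$ is a square, the coprime polynomials $T_+/(W^2-1)$ and $T_-/(W^2-1)$ have a square product. Hence $T_+=(W^2-1)U^2$ with $\deg U=e-1$. Since $U$ divides $T_+$ and $T_+'$, \eqref{Eq:gcd} gives $e\le3$.

(ii) By \eqref{Eq:gcd}, the root $W=1$ has multiplicity at most $3$ in each of $T_+$ and $T_-$. It is a simple root of one of them, because their greatest common divisor is $W^2-1$. So $(W-1)^5$ does not divide $L(W^2)$.
\end{proof}

\begin{proposition}\label{Prop:equal}
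If $p>2$ and $d_1=k$, then Case 4 of the Main Theorem holds.
\end{proposition}

\begin{proof}
Here $e=k\ge2$, and $B=4b\notin\{0,A\}$ by Proposition \ref{Prop:split}. Setting $Z=1$ in the leading form of $\Delta=R^2$ gives $L$, so $L$ is a square. By Lemma \ref{Lemma:L}(i), $k\in\{2,3\}$.
\end{proof}

\begin{proposition}\label{Prop:less}
If $p>2$ and $d_1<k$, then one of Cases 2, 3, 5, 6 of the Main Theorem holds.
\end{proposition}

\begin{proof}
The leading form of $\Delta=R^2$ is $-4b(X-Z)(X^{d_2}-Z^{d_2})$, and it is a square. All roots of $X^{d_2}-1$ have odd multiplicity, so $1$ is the only root. Therefore
\[ d_2=2k-1=p^j\quad\text{for some } j\ge1, \]
and the leading form of $\Delta$ is $-4b(X-Z)^{2k}$. Thus $R=\gamma(X-Z)^k+S$ with $\gamma^2=-4b$ and $\deg S<k$. Since $X-Z$ divides $\Delta$, it divides $R$ and hence $S$. Put $f^*=f-bX^{p^j}$. Adding $4b(X-Z)^{2k}$ to both sides of $\Delta=R^2$ yields
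\[
\Delta^*:=G^2-4(X-Z)\big(f^*(X)-f^*(Z)\big)=S\big(2\gamma(X-Z)^k+S\big).
\]
Consequently,
\begin{equation}\label{Eq:lead}
\text{either $\Delta^*=0$, or $(X-Z)^{k+1}$ divides the leading form of $\Delta^*$.}
\end{equation}

If $f^*\ne0$, its degree is $h$, and we claim that $h\le 2e-1$. Otherwise the leading form of $\Delta^*$ is $-4b_h(X-Z)(X^h-Z^h)$, and \eqref{Eq:lead} gives $h_p\ge k$. This is impossible, since $h<p^j$ implies $h_p\le p^{j-1}<k$.

So in any case $\deg\Delta^*\le2e$. The homogeneous part of degree $2e$ of $\Delta^*$ is either zero or the leading form, and at $Z=1$ it equals $L$. By \eqref{Eq:lead},
\begin{equation}\label{Eq:div}
(X-1)^{k+1}\ \text{ divides }\ L .
\end{equation}
There are three possibilities.

\begin{itemize}
\item[a)] $e=1$. Then $L=(A-B)(X-1)^2$ and $k+1\ge3$, so $A=B$. This means that $f^*=\frac14a_1^2X$. By \eqref{Eq:ovoid}, $F(1,y,0,0)=(y+a_1/2)^2+b$ is non-zero for all $y\in\fq$, so $-b$ is a non-square. This is Case 5.

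\item[b)] $e\ge2$ and $B\notin\{0,A\}$. By \eqref{Eq:div} and Lemma \ref{Lemma:L}(ii), $k\le3$. As $e<k$, we get $e=2$, $k=3$ and $p^j=5$. Also $h=3$, because $B\ne0$. This is Case 6.

\item[c)] $e\ge2$ and $B\in\{0,A\}$. Put $m=e$ if $B=0$, and $m=e-1$ if $B=A$. By \eqref{Eq:L}, $L$ equals $A(X^m-1)^2$ or $AX(X^m-1)^2$, with $A\neq0$. So \eqref{Eq:div} gives $2m_p\ge k+1$, while $m\le k-1$. Hence
\[ p^j/4<m_p\le m<p^j/2 . \]
Thus $p^j/m_p$ is a power of $p$ lying strictly between $2$ and $4$. It follows that $p=3$ and $m_p=3^{j-1}$. Then $m<2m_p$, so $m=3^{j-1}$. Moreover $j\ge2$, since $d_2>2e\ge4$.

If $B=A$, then $h=2e-1$ and we are in Case 3.

If $B=0$, we are in Case 2 provided that $f^*\ne0$. Suppose that $f^*=0$. Then $(R-G)(R+G)=-4b(X-Z)^{2k}$. Both factors have degree $k$, so both are scalar multiples of $(X-Z)^k$. The same is then true of their difference $2G$, contrary to $0<\deg G=e<k$.\qedhere
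\end{itemize}
\end{proof}

It remains to collect the cases.

\begin{proof}[Proof of the Main Theorem]
By \eqref{Eq:ovoid} we have $f_2(1,0)\ne0$, so $d_2\ge1$. Since $d_1\geq 1$ and $(d_1,d_2)\ne(1,1)$, it follows that $d\ge2$. Proposition \ref{Prop:noY} shows that $b_{i,j}=0$ for $j\ne0$. For $p=2$, Proposition \ref{Prop:even} gives Case 1. For $p>2$ we have $d_1\le k$ by Proposition \ref{Prop:split}, and Propositions \ref{Prop:equal} and \ref{Prop:less} give one of Cases 2--6.
\end{proof}

\end{document}
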